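\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sym}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\AGL}{\textup{AGL}}
\newcommand{\PGL}{\textup{PGL}}
\title{Permutation groups that are Perfect Sequence Covering Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of permutations is a perfect sequence covering array (PSCA) of strength $t$ if it puts any $t$ symbols into each of their $t!$ orders equally often. We determine the largest strength attained by a permutation group that is neither alternating nor symmetric. It is nine. For infinitely many $d$, the affine group $\AGL(d,2)$ has a representation of degree $2^d$ that is a PSCA of strength nine, while strength ten forces a group to contain the alternating group. Projective groups attain strength seven but not eight. The existence proofs are probabilistic and use no deletion of symbols.
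\end{abstract}

\section{Introduction}

Write $[v]=\{0,\dots,v-1\}$ and let $\sym_v$ be the symmetric group on $[v]$. A permutation $\pi$ \emph{covers} a sequence $(s_1,\dots,s_t)$ when $\pi^{-1}(s_1)<\dots<\pi^{-1}(s_t)$. For $v\ge t$, a non-empty multiset of permutations is a \emph{perfect sequence covering array} (PSCA) of \emph{strength} $t$ if all sequences of $t$ distinct symbols are covered equally often \cite{Yus}. Such families are also called $t$-rankwise independent. Their size is a multiple of $t!$, and they are PSCAs of every smaller strength.

Groups are a principal source of PSCAs. Na, Jedwab and Li \cite{NJL} built examples from cosets, and Gentle and Wanless \cite{GW} found many small groups that are themselves PSCAs, reaching strength six with the Mathieu groups $M_{12}$ and $M_{24}$. Gentle \cite{Gen} obtained PSCAs of every strength from projective groups, at the cost of deleting most of the symbols. He also showed that, without deletion, a suitable representation of $\PGL(3,q)$ treats almost all 4-sequences correctly, and he asked whether it can treat all of them correctly.

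This leads to the question of how strong a PSCA a group can be. For the more demanding property of $t$-transitivity, no group other than an alternating or symmetric group gets beyond $t=5$. Being a PSCA is harder to analyse, because it depends on the way in which the points are labelled. Cameron and Spiga \cite{CS} classified the groups with the related property of min-wise independence under \emph{every} labelling. We allow the labelling to be chosen, and obtain a sharp answer.

\begin{theorem}\label{t:no}
Let $G\le\sym_v$ be a PSCA of strength $t$ that does not contain the alternating group. Then $t\le9$. If $t\ge8$, then $G$ is $3$-transitive, and if also $v\ge25$, then $G$ is permutation isomorphic to $\AGL(d,2)$ for some $d$.
\end{theorem}

\begin{theorem}\label{t:yes}
\textup{(a)} For infinitely many $d$, the points of $\textup{AG}(d,2)$ can be labelled so that $\AGL(d,2)$ is a PSCA of strength $9$.

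\textup{(b)} There is a constant $p_0$ such that, if $q$ is a power of a prime $p\ge p_0$, then for infinitely many $d$ the points of $\textup{PG}(d-1,q)$ can be labelled so that $\PGL(d,q)$ is a PSCA of strength $7$.
\end{theorem}

Both strengths are best possible by Theorem~\ref{t:no}, since $\PGL(d,q)$ is not 3-transitive for $d\ge3$. To our knowledge, no group other than an alternating or symmetric group was known to have strength above six. Part (b) shows that the exact coverage sought by Gentle does occur for projective groups, with strength seven in place of four. Our proof needs the dimension to be large, so his question about planes remains open. The groups in Theorem~\ref{t:yes} have order $v^{\Theta(\log v)}$. They do not improve the bounds on the smallest PSCA of fixed strength \cite{HS,KLP}, and we do not determine the exponent in that problem.

Theorem~\ref{t:no} rests on a variance argument, similar in spirit to the proof by Beniamini, Lavee and Linial \cite{BLL} that 4-balanced permutations do not exist. Most of our work goes into Theorem~\ref{t:yes}. As in the study of proportional graphs \cite{JS,SSZ} and of designs \cite{KLP}, we use Fourier analysis to show that a random object meets a system of equations exactly. Here the limiting distribution is not Gaussian, and the equations carry congruence conditions. We deal with the Fourier estimates and the congruences by planting subspaces at chosen labels.

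Section 2 collects the results that we quote, and Section 3 proves Theorem~\ref{t:no}. Section 4 gives coordinates for the equations to be solved. Section 5 solves them approximately, and Section 6 solves them modulo a fixed integer. Section 7 solves them exactly and proves Theorem~\ref{t:yes}.

\section{Preliminaries}

Let $G$ be a permutation group on a set $V$ of $v$ points. A \emph{labelling} is a bijection $\psi:V\to[v]$, and it gives a representation $\Psi=\psi G\psi^{-1}\le\sym_v$. A \emph{type} is an orbit of $G$ on sequences of distinct points. Let $A_\tau(\psi)$ count the sequences of type $\tau$ whose labels ascend. The permutation $\psi g\psi^{-1}$ covers $\psi x$ exactly when $g^{-1}x$ ascends. This gives the following criterion, which is also the starting point of \cite{Gen}.

\begin{lemma}\label{l:crit}
The group $\Psi$ is a PSCA of strength $t$ if and only if $A_\tau(\psi)=|\tau|/t!$ for every type $\tau$ of length $t$.
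\end{lemma}

The next theorem depends on the classification of finite simple groups. It is used only for Theorem~\ref{t:no}.

\begin{theorem}[e.g.~\cite{Cam}]\label{t:cfsg}
Suppose that $G\le\sym_v$ does not contain the alternating group. If $G$ is $4$-transitive, then it is $M_{11}$, $M_{12}$, $M_{23}$ or $M_{24}$. If $G$ is $3$-transitive and $v\ge25$, then $G$ is $\AGL(d,2)$ or $\textup{PSL}(2,q)\le G\le\textup{P}\Gamma\textup{L}(2,q)$, in the natural action.
\end{theorem}

A \emph{degenerate $U$-statistic} of order $j$ is a sum of terms, each depending on $j$ members of a family of independent random variables and having mean zero in each of them separately. The following is a weaker form of the multivariate bound of D\"obler and Peccati.

\begin{theorem}[{\cite[Theorem 1.7]{DP}}]\label{t:dp}
Let $W=(W_1,\dots,W_n)$ consist of degenerate $U$-statistics of order at most $t$ and variance $1$. Let $N$ be a centred Gaussian vector with the same covariance. Suppose that corresponding mixed moments of order four of $W$ and $N$ differ by at most $\varepsilon\le1$, and that the terms involving any one variable contribute at most $\varepsilon$ to the variance of each $W_i$. If $f$ is a bounded smooth function whose second and third derivatives have operator norm at most $1$, then $|\E f(W)-\E f(N)|=O_t(n^2\varepsilon^{1/4})$.
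\end{theorem}

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from a real number $x$ to $\Z$. A quantity is \emph{negligible} if it is $O(v^{-C})$ for every constant $C$.

\section{Groups of large strength}

\begin{lemma}\label{l:const}
If $\Psi$ is a PSCA of strength $2j$ and $\tau$ has length $j$, then $A_\tau$ takes the same value on all labellings.
\end{lemma}

\begin{proof}
Both $A_\tau$ and $A_\tau^2$ are linear combinations of indicators that a given sequence of length at most $2j$ ascends. Each such indicator has the same mean over the labellings $\psi g$, for $g\in G$, as over all labellings. Since $A_\tau(\psi g)$ does not depend on $g$, the variance of $A_\tau$ over all labellings is zero.
\end{proof}

\begin{lemma}\label{l:hom}
If $\Psi$ is a PSCA of strength $2j$, where $j\ge2$, then $G$ is transitive on sets of size $j-1$. If $j=4$, then the stabiliser of each $4$-set induces the full symmetric group on it.
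\end{lemma}

\begin{proof}
Let $S=\{x_1,\dots,x_j\}$, and let $H$ be the group induced on $S$ by its stabiliser. Suppose that an orbit $C$ of $H$ contains $x_1$ but not $x_2$. Let $A$ be the sum of $A_\tau$ over the distinct types of those orderings of $S$ that begin in $C$.

Give $S$ the first $j$ labels and fix the other labels. Form $2^{j-1}$ orderings of $S$ by starting with $x_1$ and adding $x_2,\dots,x_j$ in turn at either end. Attach a factor $-1$ to each addition on the left, and consider the signed sum of the values of $A$. A sequence that omits $x_i$ contributes zero, as we see by changing the choice for $x_{\max(i,2)}$. The orderings that begin with some $x_i$, $i\ge3$, cancel on changing the choice for $x_2$. The signed sum is therefore $1$, contrary to Lemma~\ref{l:const}. So $H$ is transitive. It follows that $(j-1)$-sets differing in one point lie in the same orbit, which proves the first claim.

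Now let $j=4$, and let $\tau$ be the type of $(x_1,x_2,x_3,x_4)$. Take the signed sum of $A_\tau$ over the four labellings obtained by applying $\langle(x_1x_2),(x_3x_4)\rangle$ to this ordering. Again only orderings of $S$ contribute. The sum vanishes, so $H$ contains $(x_1x_2)$ or $(x_3x_4)$. This holds for all three pairings of $S$. Thus $H$ contains two overlapping transpositions and, being transitive, has order $24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:no}]
By Lemma~\ref{l:hom}, $G$ is 3-transitive if $t\ge8$ and 4-transitive if $t\ge10$. No Mathieu group has order divisible by $25$, let alone by $10!$, so $t\le9$ by Theorem~\ref{t:cfsg}.

It remains to exclude $G\le\textup{P}\Gamma\textup{L}(2,q)$ when $t\ge8$ and $q\ge24$. Choose four points with six distinct cross-ratios. Their stabiliser in $\PGL(2,q)$ induces only the Klein four-group. Since $\textup{P}\Gamma\textup{L}(2,q)/\PGL(2,q)$ is cyclic, their stabiliser in $G$ cannot induce $\sym_4$. This contradicts Lemma~\ref{l:hom}.
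\end{proof}

\section{Statistics of a labelling}

From now on we treat two cases together. In the \emph{affine case}, $q=2$, $V=\{1\}\times\textup{GF}(2)^d$, $G=\AGL(d,2)$ and $b=4$. In the \emph{projective case}, $V=\textup{PG}(d-1,q)$, $G=\PGL(d,q)$ and $b=3$. In both cases
\[
t=2b+1,
\]
the field is fixed, and $d\to\infty$. Implicit constants do not depend on $d$.

The \emph{rank} $r(S)$ of a set or sequence of points is the dimension of its linear span, and a \emph{flat} is the set of points in such a span. A \emph{separator} of $U\subseteq V$ is a subset $S$ with $r(S)+r(U\setminus S)=r(U)$. The minimal non-empty separators are the \emph{components} of $U$, and they partition $U$. We call $U$ \emph{connected} if it has one component, and \emph{cyclic} if each of its points lies in the span of the others. These terms also apply to types. For large $d$, the list of types of a given length does not depend on $d$, and $|\tau|$ is a constant multiple of $v^{r(\tau)}(1+O(1/v))$.

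Choose one \emph{standard} type from each class of cyclic types of length at most $t$ under permutation of entries. Let $\Aut\tau$ be the group of permutations of entries that preserve $\tau$. The shortest cyclic type, $\omega$, is an affine plane or a collinear triple. It has length $b$, and $\Aut\omega=\sym_b$. A standard type that is not connected has just two components, and we take it in the form $\omega\oplus\sigma$. Here $\sigma=\omega$, or $\sigma$ is standard of length $b+1$.

A function on sequences of $j$ distinct reals is \emph{admissible} if it is a polynomial of degree at most $t-j$ on each of the $j!$ regions determined by the order of the entries. A \emph{kernel} for a standard type $\tau$ of length $j$ is an admissible function invariant under $\Aut\tau$. Given $2j$ distinct reals $s_i,s_i'$, the \emph{full difference} $\partial k(s,s')$ is the alternating sum of $k$ over $\prod_i\{s_i,s_i'\}$. Let $\cF_\tau$ be the space of kernels modulo those whose full differences all vanish. Put $\cF=\bigoplus_\tau\cF_\tau$ and $D=\dim\cF$, and fix a Euclidean norm $|\cdot|$ on $\cF$ and the dual norm on $\cF^*$. We will often use the following property.

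\begin{itemize}
\item[(S)] On the region where all entries for one given component precede all entries for the other, a kernel for $\omega\oplus\sigma$ is a function of the first component plus a function of the second.
\end{itemize}

Indeed, if $\sigma=\omega$, the kernel is an affine function of the sorted entries there. Otherwise it has degree zero, and it depends only on the order of the entries for $\sigma$.

A function on $[0,1]^j$ is \emph{degenerate} if its integral in each variable is zero. Let $k^\circ=\prod_i(1-I_i)k$, where $I_i$ integrates the $i$th variable over $[0,1]$. This function is degenerate, and it vanishes exactly when $k$ is zero in $\cF_\tau$. For an integer vector $s$, let $\overline f(s)$ be the mean of $f$ on $(s+[0,1]^j)/v$. Each labelling now defines a vector $Y\in\cF^*$ by
\begin{equation}\label{e:Y}
Y(k)=v^{-r(\tau)/2}\sum_{x\in\tau}\overline{k^\circ}(\psi x)\qquad(k\in\cF_\tau).
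\end{equation}
On distinct integers, $v^{-r(\tau)/2}\,\overline k$ agrees with a kernel, which we call $\tilde k$. The map $k\mapsto\tilde k$ is invertible on kernels and on $\cF_\tau$, and
\begin{equation}\label{e:tilde}
v^{r(\tau)/2}\,\tilde k(v\,\cdot)=k+O(|k|/v).
\end{equation}

Let $\cP_j$ be the space spanned by the constants and the functions $\psi\mapsto\sum_{x\in\tau}f(\psi x)$, where $\tau$ is any type of length at most $j$ and $f$ is admissible. Then $\cP_t$ contains $A_\tau$ for every $\tau$ of length $t$.

\begin{lemma}\label{l:normal}
If $\tau$ is standard of length $j$ and $k$ is a kernel for $\tau$, then $Y(k)-\sum_{x\in\tau}\tilde k(\psi x)\in\cP_{j-1}$. The space $\cP_j$ is spanned by the constants and the $Y(k)$ for standard types of length at most $j$.
\end{lemma}

\begin{proof}
Integrating out one variable of an admissible function leaves an admissible function. Also, the number of ways to extend a subsequence to a member of $\tau$ depends only on the type of the subsequence. These facts give the first claim.

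For the second, consider $\sum_{x\in\tau}f(\psi x)$, and use induction on the length of $\tau$ and then on its rank. If $\tau$ is cyclic, reorder its entries, symmetrise $f$ and apply the first claim. Otherwise some entry lies outside the span of the others. When the others are fixed, it ranges over all points outside their span. Write this range as all remaining points, less the remaining points in the span. Summing $f$ over all remaining labels gives an admissible function of $j-1$ variables. The subtracted terms belong to types of smaller rank.
\end{proof}

Put $Z=Y-\E Y$, where this mean is taken over all labellings. By Lemmas~\ref{l:crit} and~\ref{l:normal}, our task is to find a labelling with $Z=0$.

Suppose that a set $B$ of at most $\sqrt v$ points has prescribed labels. The \emph{background} is a uniformly random bijection from $V\setminus B$ to the unused labels. For $\Delta\ge1$, call a function on $[v]^j$ \emph{$\Delta$-degenerate} if its weighted sum in each variable vanishes, for some weights $w$ on $[v]$ with $\sum_s|w(s)-1|\le\Delta\sqrt v$. A list of sequences $x^1,\dots,x^n$ with union $U$ is \emph{paired} if the sets $x^1,\dots,x^n,U\cap B$ are separators of $U$, and each point of $U$ lies in exactly two of them.

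\begin{lemma}\label{l:mom}
Fix cyclic types $\tau_1,\dots,\tau_n$ of length at most $t$, whose ranks sum to $r$. Let $f_1,\dots,f_n$ be $\Delta$-degenerate and bounded by $1$. There are $O(v^{r/2})$ paired lists with $x^i\in\tau_i$, and the sum of $|\E\prod_if_i(\psi x^i)|$ over all other such lists is $O(\Delta^{nt}v^{(r-1)/2})$.
\end{lemma}

\begin{proof}
Call a point \emph{lone} if it lies outside $B$ and in just one $x^i$. Suppose that a list has $l$ lone points. By inclusion--exclusion, a sum over injective labellings of $U\setminus B$ is a bounded linear combination of unrestricted sums, one for each partition of $U\setminus B$. Suppose that $l'$ lone points form singleton blocks. There are then at most $|U\setminus B|-(l-l')/2$ blocks. In the sum for each of these $l'$ points, we may subtract the relevant $w$ from the indicator of the unused labels, leaving weights of total size $O(\Delta\sqrt v)$. Hence the expectation is $O((\Delta/\sqrt v)^l)$.

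Group the lists by their coincidences, the type of their union and the positions of $T=U\cap B$. There are boundedly many groups. By extending a basis of $T$ to one of $U$, we see that a group has $O(v^{r(U)-r(T)/2})$ members. The sets $x^i$, the set $T$ and the $l$ lone singletons cover $U$ at least twice. Counting their intersections with a basis of $U$ gives the Shearer-type inequality
\[
2r(U)\le r+r(T)+l.
\]
Suppose that equality holds. Then every point is covered exactly twice, and every basis of $U$ meets each covering set $S$ in $r(S)$ points. Thus each covering set is a separator. Since $U$ is cyclic, $l=0$ and the list is paired. Conversely, paired lists give equality. Both estimates follow.
\end{proof}

In particular, the mean of $Y$ over all labellings is $o(1)$. Call a term of \eqref{e:Y} \emph{inner} if $x\subseteq B$, and \emph{outer} if $x$ avoids $B$. Call it \emph{split} if one component lies in $B$ and the other avoids $B$. The remaining terms are \emph{mixed}. A mixed sequence belongs to no paired list, so
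\begin{equation}\label{e:mixed}
\text{the mixed part of $Y$ has $L^2$ norm $O(v^{-1/4})$.}
\end{equation}

\section{Almost perfect labellings}

We first study the limiting distribution of $Y$. For a connected standard type $\tau$, let $\cH_\tau$ be the Hilbert space of degenerate, $\Aut\tau$-invariant $L^2$ functions. Let $\cH'_\tau$ be the subspace, of finite codimension, that is orthogonal to all kernels for $\tau$. Take independent Gaussian white noises $\xi_\tau$ on these spaces $\cH_\tau$, and define
\[
Y_\infty(k)=
\begin{cases}
c_\tau\langle\xi_\tau,k^\circ\rangle&\text{if $k\in\cF_\tau$ and $\tau$ is connected},\\
c_\omega c_\sigma\,{:}\langle\xi_\omega\otimes\xi_\sigma,k^\circ\rangle{:}&\text{if $k\in\cF_{\omega\oplus\sigma}$}.
\end{cases}
\]
Here $c_\tau^2=|\Aut\tau|\lim|\tau|v^{-r(\tau)}$. The colons mean that we expand in orthonormal bases and subtract the mean from each term. The resulting series converges in $L^2$.

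For $R$ a power of $2$, let $\Pi_R$ average over the cubes of the grid of side $1/R$. It preserves symmetry and degeneracy. Write $\cE=\cF_{\omega\oplus\omega}$, and for $y\in\cH_\omega$ define $Q(y)\in\cE^*$ by $Q(y)(k)=\langle y\otimes y,k\rangle$. Call $k\in\cE$ \emph{positive} if $Q(y)(k)\ge0$ for all $y\in\cH_\omega$. Put $T_R=\E Q(\Pi_R\xi_\omega)$. Then $T_R(k)$ is the integral of $\Pi_Rk^\circ$ along the diagonal, so $T_R$ is bounded. Let $T$ be a limit point of $T_R$. If $k$ is positive and non-zero, then $T_R(k)$ is non-decreasing and eventually positive, so $T(k)>0$.

For $y=(y_\tau)\in\bigoplus\cH_\tau$, define $F(y)\in\cF^*$ as follows. On $\cF_\tau$ with $\tau$ connected it is $\langle y_\tau,\cdot\rangle$. On $\cE$ it is $Q(y_\omega)-T$. On $\cF_{\omega\oplus\sigma}$ with $\sigma\ne\omega$ it is $\langle y_\omega\otimes y_\sigma,\cdot\rangle$.

\begin{lemma}\label{l:zero}
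The map $F$ has a zero at which its derivative is surjective.
\end{lemma}

\begin{proof}
Write $\cE=\cE_0\oplus\cE_1$ according to degree. We first show that a positive $k\in\cE_0$ is zero. Any full difference of $k$ has the form $\langle y\otimes y',k\rangle$, where each of $y,y'$ is a symmetrised product of $b$ differences of uniform probability densities, and the $4b$ supporting intervals are disjoint. Suppose that an interval $I$ for $y$ immediately precedes an interval $I'$ for $y'$. Replacing them by intervals $I_1<I'_1<I_2<I'_2<\cdots$ in the same place gives functions $y_n,y'_n$. The value $\langle y_n\otimes y'_{n'},k\rangle$ depends only on whether $n\le n'$. Since $k$ is bounded, both sequences are bounded in the Hilbert space defined by this positive form. Along weakly convergent subsequences the two iterated limits agree, as in Grothendieck's double limit criterion. So interchanging $I$ and $I'$ does not alter the difference. Repeating this puts all the intervals for $y'$ before those for $y$, and the difference is then zero by (S).

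To \emph{transplant} a function to a \emph{window} $[u,u+h]\subseteq[0,1]$, regard it as a density and push it forward by $s\mapsto u+hs$ in every variable. This preserves $\cH_\tau$ and $\cH'_\tau$. By (S), degenerate functions in disjoint windows are orthogonal under every kernel for $\omega\oplus\sigma$. Let $\Theta:\cE_1\to\cE_0$ be differentiation in the direction $(1,\dots,1)$, and let $\cN=\ker\Theta$. The transplant $y_{u,h}$ of $y$ satisfies
\begin{equation}\label{e:window}
Q(y_{u,h})(k_0+k_1)=Q(y)(k_0+u\Theta k_1+hk_1)\qquad(k_i\in\cE_i).
\end{equation}
If $k\in\cE_0\cup\cN$ is not positive, then disjoint windows give negative definite subspaces of every finite dimension. So $Q(y)(k)<0$ for some $y\in\cH'_\omega$.

By duality of cones, there is therefore a finite set of $y\in\cH'_\omega$ with two properties. The restrictions of the $Q(y)$ to $\cE_0$ generate $\cE_0^*$ as a cone, and their restrictions to $\cN$ generate a cone with $T|_{\cN}$ in its interior. Transplant each such $y$ three times, using disjoint windows that leave some interval free. Use one fixed window, one small window near a point $u$, and one small window near a point $u'\ne u$. As the small windows shrink, \eqref{e:window} shows that their values of $Q$ tend to functionals that generate the annihilator of $\cN$ as a cone. Hence, once these windows are small enough, $T$ is interior to the cone generated by the values $Q(z_i)$ of all the transplants $z_i$.

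A kernel for $\omega\oplus\sigma$ with $\sigma\ne\omega$ has degree zero. If it is non-zero in $\cF$, disjoint windows show that it defines a bilinear form of infinite rank, which cannot vanish on $\cH'_\omega\times\cH'_\sigma$. We can thus choose pairs $(w_l,w'_l)$ in these products whose functionals $\langle w_l\otimes w'_l,\cdot\rangle$ span every such $\cF_{\omega\oplus\sigma}^*$. Transplant each pair to a new window of its own. For small $\varepsilon>0$ there are $\alpha_i>0$ with
\[
T=\varepsilon^2\sum_lQ(w_l)+\sum_i\alpha_i^2Q(z_i).
\]
Take $y_\omega=\varepsilon\sum w_l+\sum\alpha_iz_i$, and $y_\tau=0$ for $\tau\ne\omega$. Then $F(y)=0$. The derivatives in the directions $z_i$ and $w'_l$ vanish in the coordinates of connected types and span all the other coordinates. The coordinates of connected types are independent linear functions of $y$. So the derivative is surjective.
\end{proof}

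\begin{lemma}\label{l:gauss}
There is a constant $c>0$ such that $\Pr(|Y_\infty+\ell|\le\rho)\ge c\rho^D$ whenever $0<\rho\le1$ and $\ell$ is an $\cF^*$-valued affine function of $\xi=(\xi_\tau)$ with $L^2$ norm at most $c$.
\end{lemma}

\begin{proof}
Rescale coordinates to remove the constants $c_\tau$. Condition on $(1-\Pi_R)\xi$ and put $x=\Pi_R\xi$. Then $Y_\infty+\ell$ is $F(x)$ plus an affine function of $x$. The constant and linear parts of that function have root mean square norm $O(c)+o(1)$, as $R\to\infty$ with $T_R\to T$. So, for large $R$ and small $c$, they are as small as we please with probability at least $1/2$.

Let $y$ be as in Lemma~\ref{l:zero}, and note that $\Pi_Ry\to y$. On the above event, the implicit function theorem gives a zero in the range of $\Pi_R$, within distance $1$ of $y$, at which the derivative has a uniformly bounded right inverse. Fix $R$. The set of $x$ in a fixed bounded neighbourhood of $y$ where the function has norm at most $\rho$ then has volume $\Omega(\rho^D)$. The density of $x$ is bounded below on that neighbourhood. Decreasing $c$ if necessary completes the proof.
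\end{proof}

\begin{lemma}\label{l:ball}
There is a constant $c>0$ with the following property. Let $\gamma>0$ be a sufficiently small constant, let $\rho=v^{-\gamma}$, and let $|B|=o(\sqrt v)$. Then, for large $v$, any labels on $B$ and any $z\in\cF^*$ with $|z|\le c$,
\[
\Pr(|Y-z|\le\rho)\ge c\rho^D.
\]
\end{lemma}

\begin{proof}
Take $R=\Theta(\rho^{-D-3})$. By Chebyshev's inequality we may ignore errors of $L^2$ norm $O(R^{-1/2})$, since they exceed a fixed multiple of $\rho$ with probability $O(\rho^{D+1})$. For small $\gamma$, this includes all errors of norm $R^{O(1)}v^{-\Omega(1)}$ below.

The inner part of $Y$ is a constant of size $o(1)$, and the mixed part can be ignored by \eqref{e:mixed}. In the split terms, drop the requirement that the two components have independent spans. The added sequences have cyclic types of smaller rank, so Lemma~\ref{l:mom} bounds the error by $O(v^{-1/2})$. Summing over the component in $B$ now turns the split terms into outer sums for connected types, with $k^\circ$ replaced by a function that is $o(1)$ times an average of sections of $k^\circ$. We are left with outer sums $v^{-r(\tau)/2}\sum_x\overline f(\psi x)$. Each $f$ is bounded and degenerate, and $\|f-\Pi_Rf\|_2=O(R^{-1/2})$, because $k^\circ$ and its sections are Lipschitz on the cells of a bounded arrangement of hyperplanes.

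Generate the background by sorting independent uniform variables $u_x\in[0,1]$, for $x\notin B$. Define
\[
W_\tau(f)=v^{-r(\tau)/2}\sum_{x\in\tau,\ x\cap B=\emptyset}f(u_{x_1},\dots,u_{x_j}).
\]
We claim that the outer sum for $f$ can be replaced by $W_\tau(\Pi_Rf)$. Condition on the set of values $u_x$, which is independent of the background. Except with probability $O(R^{-2})$, its distribution function is uniformly within $R/\sqrt v$ of the identity. Then $\Pi_Rf$, as a function of the labels, is $O(R^2)$-degenerate: choose weights that give each grid interval the same total. Its mean square difference from $\overline f$ is $O(1/R+R^2/\sqrt v)$. This bounds the contribution of paired lists to the second moment of the difference of the two sums. The other lists contribute $R^{O(1)}v^{-1/2}$ by Lemma~\ref{l:mom}. The claim follows.

Let $\phi,\phi'$ range over orthonormal bases of the spaces $\Pi_R\cH_\tau$. There are $R^{O(1)}$ basis functions, each bounded by $R^{O(1)}$. The count in Lemma~\ref{l:mom} applies equally to independent variables, for which lists with a lone point contribute zero. Here a paired list matches its components in pairs, never matching two from the same sequence, and different pairs have independent spans. This is the rule for Gaussian moments. Hence the mixed moments of order at most four of the variables $W_\tau(\phi)$ and $W_{\omega\oplus\sigma}(\phi\otimes\phi')$ agree, to within $R^{O(1)}v^{-1/2}$, with those of
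\[
c_\tau\langle\xi_\tau,\phi\rangle\quad\text{and}\quad c_\omega c_\sigma\,{:}\langle\xi_\omega,\phi\rangle\langle\xi_\sigma,\phi'\rangle{:}\,.
\]
Expanding a square shows that $W_{\omega\oplus\sigma}(\phi\otimes\phi')$ differs by $R^{O(1)}v^{-1/4}$ in $L^2$ from $W_\omega(\phi)W_\sigma(\phi')$ minus its Gaussian mean.

We have now approximated $Y-z$ by a quadratic function $J$ of the vector $W=(W_\tau(\phi))$. At the corresponding Gaussian vector, $J$ is within $O(R^{-1/2})$ in $L^2$ of a variable $Y_\infty+\ell$ as in Lemma~\ref{l:gauss}. Take a smooth function with values in $[0,1]$ that vanishes where $|J|>\rho/2$, and equals $1$ where $|J|\le\rho/4$ inside a ball whose radius is a large fixed power of $R$. Its first three derivatives can be bounded by $R^{O(1)}$, and its Gaussian mean is $\Omega(\rho^D)$. One variable $u_x$ contributes $R^{O(1)}/v$ to the variance of $W_\tau(\phi)$. So Theorem~\ref{t:dp} and the moment estimates show that its mean at $W$ differs from its Gaussian mean by $R^{O(1)}v^{-1/8}=o(\rho^D)$.
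\end{proof}

Fix such a $\gamma$ with $\gamma D<1/10$, and keep $\rho=v^{-\gamma}$.

\section{Divisibility conditions}

Let $\Lambda$ be the set of $k\in\cF$ for which $Y(k)$ is constant modulo $1$ over all labellings. This is a closed subgroup of $\cF$. By Lemma~\ref{l:ball} with $B=\emptyset$, the values of $Y$ are $\rho$-dense in a fixed ball, so $\Lambda$ contains no line. Clearing denominators in \eqref{e:Y}, for kernels with rational coefficients, shows that $\Lambda$ is a lattice of full rank and covolume at most $v^{O(1)}$. Its dual $\Lambda^*$ contains all differences of values of $Y$, and therefore has covering radius $O(\rho)$.

It is convenient to regard a labelling as obtained by sorting distinct real \emph{positions} of the points. A \emph{$j$-fold difference} of a function of labellings is an alternating sum in which each of $j$ points takes two positions. The function has \emph{degree} at most $j$ if its $(j+1)$-fold differences vanish. Its $j$-fold differences then do not depend on the positions of the other points. If it is also $G$-invariant, they depend only on the type of the $j$ points and the order of their $2j$ positions. The degree of a product is at most the sum of the degrees. The label of a point counts the points before it, so each member of $\cP_t$ is a sum of functions of the order of at most $t$ points. Thus it has degree at most $t$, and it is $G$-invariant.

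\begin{lemma}\label{l:lex}
Fix a positive integer $M$. In the projective case, suppose that $q$ is coprime to $t!M$. For infinitely many $d$, some labelling has $Z\in M\Lambda^*$.
\end{lemma}

\begin{proof}
Let $\Phi$ be integer-valued, invariant and of degree at most $j$. For a sequence $x$ of length $j$, take the $j$-fold difference of $\Phi$ between the present positions of $x$ and fixed ascending positions to the left of all points. This integer depends only on the type and the present order of $x$. Its sum over $x$ is an integer combination of the $A_\tau$, and has the same $j$-fold differences as $j!\Phi$. Subtracting and repeating, we find the following, where $K=\prod_{j\le t}j!$. For $k\in\Lambda$, the function $KZ(k)$ is an integer combination of the functions $A_\tau-|\tau|/j!$, with $\tau$ of length $j\in\{2,\dots,t\}$.

Now $|\tau|$ is the sum of $A_{\tau'}$ over the $j!$ reorderings $\tau'$ of $\tau$. So it is enough to make all these $A_\tau$ divisible by $t!KM$. Represent points by vectors whose first non-zero entry is $1$, and label them lexicographically. A sequence of $j$ points is a matrix with $j$ columns, which we read row by row, starting after the all-ones row in the affine case. The \emph{state} consists of the span of the rows so far, together with the weak order of the column prefixes. It determines which rows may come next. A row in the current span is always allowed and preserves the state, while any other row enlarges the span. The transfer matrix is thus triangular, with powers of $q$ on its diagonal.

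Each $A_\tau$ is a sum of off-diagonal entries of the $d$th power of this matrix. Modulo a fixed integer coprime to $q$ the matrix is invertible, so these entries vanish whenever $d$ is a multiple of its order. In the affine case, all diagonal entries are even and a path changes state at most $j$ times, so $2^{d-j}$ also divides $A_\tau$.
\end{proof}

For these $d$, every labelling has $Z\in\Lambda^*$. The next lemma imposes the stronger condition by a bounded change.

\begin{lemma}\label{l:fix}
Let $M$ and $d$ be as in Lemma~\ref{l:lex}, with $d$ large. There is a set $B_0\subseteq V$ of bounded size such that any labelling that gives $B_0$ the first $|B_0|$ labels can be changed on $B_0$ alone to satisfy $Z\in M\Lambda^*$.
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_D$ be the coordinates of $Z$ in a basis of $\Lambda^*$. Take $B_0$ to be a union of a large constant number of disjoint flats of rank $tDM$. Identify these flats with one another. Give each of them consecutive labels, in a common initial order, and fix all labels outside $B_0$.

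Let $p^a$ be the exact power of a prime $p$ dividing $M$. Modulo $p$, the function
\[
\prod_{i=1}^D\binom{Z_i-1}{p^a-1}
\]
is the indicator of $Z\in p^a\Lambda^*$. It is invariant, its degree $j$ is at most $tDM$, and it is non-zero by Lemma~\ref{l:lex}. If $j=0$, it is identically $1$. Otherwise it has a non-zero $j$-fold difference, and by invariance this difference can be realised by reordering any one of our flats. In both cases some order on a single flat gives $Z\in p^a\Lambda^*$.

To combine the primes, expand $Z$ as a sum of terms indexed by sets of at most $t$ flats. Each term depends on the orders on its flats, and vanishes if one of them has the initial order. By Ramsey's theorem we can restrict attention to many flats on which these terms, as functions modulo $M\Lambda^*$, depend only on the number of flats involved. For each $p$, choose an order that works for $p$ when given to one of these flats. Give it to a run of $N_p$ successive ones, using disjoint runs for different primes. Choose $N_p$ congruent to $1$ modulo a high power of $p$, and to $0$ modulo high powers of the other primes dividing $M$. The term that uses $i_p$ flats from the run for each $p$ occurs $\prod_p\binom{N_p}{i_p}$ times. Modulo $p^a$, the total is therefore the same as if only one flat from the run for $p$ had been changed. Hence $Z\in M\Lambda^*$.
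\end{proof}

\section{Perfect labellings}

We now plant switches that make the distribution of $Z$ smooth. The basic estimate combines the decoupling used for subgraph counts \cite{SS} with the powering argument of Bourgain \cite{Bou}.

\begin{lemma}\label{l:bits}
Fix positive integers $M$ and $j\le t$. Let $\epsilon_{n,i}$, for $1\le n\le m$ and $1\le i\le j$, be independent uniform elements of $\{0,1\}$, and let
\[
\Phi=\sum_n\beta_n\epsilon_{n,1}\cdots\epsilon_{n,j}+P/M+N+E.
\]
Suppose that $P$ and $N$ are polynomials of degree at most $t$, that $P$ has integer coefficients, and that the absolute coefficients of $N$ sum to at most $1$. Suppose also that each monomial of $E$ omits some second index $i$. If $\|M^t\beta_n\|\ge1/\log v$ for at least $\log^4v$ values of $n$, then $\E e(\Phi)$ is negligible, uniformly in $\Phi$.
\end{lemma}

\begin{proof}
Call these values of $n$ \emph{active}. Truncating the Taylor series of $e(N)$ after $\log v$ terms causes a negligible error. It leaves a polynomial of degree at most $t\log v$ whose absolute coefficients sum to at most $e^{2\pi}$. For each of its monomials, fix all bits whose first index occurs in it. This reduces the problem to $N=0$, with $\Omega(\log^4v)$ active indices.

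Apply the Cauchy--Schwarz inequality $j-1$ times, duplicating the bits with second index $1,\dots,j-1$, and condition on the duplicated bits. The term $E$ becomes constant. The phase is $\sum\pm\beta_n\epsilon_{n,j}+P'/M$ plus a constant, where $P'$ is an integer polynomial of degree at most $t$. Each $n$ occurs in the sum independently with probability $2^{1-j}$.

Write the $M$th power of the remaining expectation using $M$ independent copies of the bits. Condition on the set of indices at which all copies agree, and on the bits elsewhere. In the bits that remain, the linear coefficients $\pm\beta_n$ are multiplied by $M$. So are the coefficients of highest degree in $P'$, and those terms vanish modulo $1$. Doing this $t$ times leaves a linear phase with coefficients $\pm M^t\beta_n$. Except with negligible probability, $\Omega(\log^4v)$ active indices survive throughout. The last expectation is then at most $\prod|\cos(\pi M^t\beta_n)|=\exp(-\Omega(\log^2v))$ in absolute value. Only boundedly many roots have to be taken, so the lemma follows.
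\end{proof}

For each standard $\tau$, choose \emph{tests} $(c,c')$ such that the functionals $k\mapsto\partial k(c,c')$ form a basis of $\cF_\tau^*$. By choosing generic rationals in $(1,2)$ and scaling, we may assume that all the entries of all tests for $\tau$ are distinct integers in $[L,2L)$. The space $\cF_\tau$ depends only on the permutation group $\Aut\tau$, so we can make these choices, and that of $L$, independently of $q$.

Put $M_t=1$. Given $M_j$, choose a multiple $M_{j-1}$ of it with the following property. For $\tau$ of length $j$, any member of $\cF_\tau$ whose test values lie in $(j!M_j^t)^{-1}\Z$ is represented by a kernel with coefficients in $M_{j-1}^{-1}\Z$. Let $M=M_{b-1}$. We can take $M$ to be an absolute constant. In the projective case, assume that the characteristic exceeds $t!M$. Let $d$ and $B_0$ be as in Lemma~\ref{l:fix}, and give $B_0$ the first labels. Put
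\[
\delta=\frac{\gamma}{2D+2},\qquad\delta_j=20^{-j}\delta,\qquad m=\lceil\log^6v\rceil.
\]

For $1\le n\le m$ and each standard $\tau$, choose an \emph{origin} $o_{n,\tau}$. The origins are the successive positive multiples of $2LH$, assigned in increasing order of $n$. Here $H=\Theta(v/m)$ is the largest power of $2$ for which every origin is at most $v-2LH$. The \emph{scales} $(h,a)$ are, in order,
\[
(1,1),(2,1),(4,1),\dots,(H,1),(H,q),(H,q^2),\dots,\qquad\text{with }a\le v^{1/2-2\delta_t}.
\]
A \emph{class} consists of a standard type $\tau$, a test $(c,c')$ for it, and a scale. There are $O(\log v)$ classes.

Each class has $m$ \emph{switches}. To form one, take $x=(x_1,\dots,x_j)\in\tau$ and a vector subspace $U$ of size $a$ that meets the span of $x$ trivially. In the affine case, require its vectors to have first coordinate $0$. Fix vectors representing the $x_i$, and let $X_i$ be the set of $a$ points given by $x_i+U$. The union of the $X_i$ is the \emph{core}. Take also $j$ sets $X'_i$, each of $a$ further points. In the $n$th switch, $X_i$ and $X'_i$ receive the integer labels in
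\[
o_{n,\tau}+hc_i+[a-1,2a-1)\quad\text{and}\quad o_{n,\tau}+hc'_i+[a-1,2a-1),
\]
and a bit $\epsilon_{n,i}$ decides whether the two sets exchange labels, along a fixed bijection. All these intervals are disjoint.

A cyclic sequence of at most $t$ points from the switches of one class is \emph{stray} if some component does not lie in a single core.

\begin{lemma}\label{l:stray}
The switches can be chosen disjoint from each other and from $B_0$, so that each class of scale $(h,a)$ has at most $a^rv^{-1/4}$ stray sequences of rank $r$, for every $r$.
\end{lemma}

\begin{proof}
Move the cores by independent uniform elements of $G$, and choose the further points independently and uniformly. There are $o(\sqrt v)$ points in all, so collisions have probability $o(1)$. Divide a sequence into pieces, namely its intersections with the cores and its individual further points. Let the ranks of the pieces sum to $r'$. There are $O(m^ta^{r'})$ such sequences in a class, and each has rank $r$ with probability $O(v^{r-r'})$. A stray sequence has $r'>r$, since otherwise its pieces would be separators. The expected number is thus $O(m^ta^{r+1}/v)$, and Markov's inequality completes the proof.
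\end{proof}

Fix such a choice, and let $B$ consist of $B_0$ and all points of all switches. The set of labels used on $B$ does not depend on the bits or on the order on $B_0$. Call a background \emph{good} if the following hold for every setting of the bits and every order on $B_0$. Changing the bits of one class, of scale $(h,a)$, moves $Y$ by at most
\begin{equation}\label{e:good}
(a/\sqrt v)^{3/4}+v^{-1/8},
\end{equation}
and reordering $B_0$ moves $Y$ by at most $2v^{-1/8}$.

\begin{lemma}\label{l:good}
The background is good with probability $1-O(v^{-1/9})$.
\end{lemma}

\begin{proof}
For each order on $B_0$, the mixed part of $Y$ is a polynomial of degree at most $t$ in the bits. It has $\log^{O(1)}v$ coefficients, each an alternating sum of at most $2^t$ values. By \eqref{e:mixed} and Markov's inequality, it is everywhere at most $v^{-1/8}/2$, with the stated probability.

In the split terms, fix the component in $B$ and its labels. By Lemma~\ref{l:mom}, the normalised sum over the other component has bounded moments of every order. There are $v^{O(1)}$ such sums, so with probability $1-O(1/v)$ they are all at most $v^{\delta_t/4}$.

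There are $O(ma|B|^{r-1})$ sequences in $B$ of rank $r$ and length at most $t$ that meet a given class. Its bits therefore move the inner and split parts by $O(mv^{\delta_t/4}a/\sqrt v)$. This is less than $(a/\sqrt v)^{3/4}$. The same count with $a=1$ applies to $B_0$.
\end{proof}

Let $\kappa=(\kappa_\tau)$ be a family of kernels for the standard types of length $j$, and put
\[
S_\kappa=\sum_\tau\sum_{x\in\tau}\kappa_\tau(\psi x),\qquad
|\kappa|_{n,h,a}=\max_\tau a^{r(\tau)}\,|\kappa_\tau(o_{n,\tau}+h\,\cdot)|.
\]
Passing to the next scale increases this seminorm by at most a constant factor. For a class whose type has length $j$, let $\beta_n(\kappa)$ be the coefficient of $\epsilon_{n,1}\cdots\epsilon_{n,j}$ in the part of $S_\kappa$ that comes from sequences in the $n$th core.

\begin{lemma}\label{l:beta}
The maximum of $|\beta_n(\kappa)|$ over the classes of length $j$ and scale $(h,a)$ is $\Theta(|\kappa|_{n,h,a})$.
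\end{lemma}

\begin{proof}
If $a=1$, then $\beta_n(\kappa)$ is $\pm|\Aut\tau|$ times a test value of $\kappa_\tau(o_{n,\tau}+h\,\cdot)$, and the claim follows. Suppose that $a>1$, so that $h=H$. Only transversals $(x_i+u_i)_i$ of the core contribute, where $u_i\in U$. If the $u_i$ satisfy all linear relations among the $x_i$, the transversal has type $\tau$. There are $a^{r(\tau)}$ of these. As $a=o(H)$, together they contribute $\pm|\Aut\tau|a^{r(\tau)}$ times the test value, with error $o(|\kappa|_{n,H,a})$.

Any other cyclic transversal has, after reordering, a standard type $\sigma$ of larger rank. There are $O(a^{r(\sigma)})$ of that type. Since $o_{n,\sigma}-o_{n,\tau}=O(H)$, they contribute $O(a^{r(\sigma)}|\kappa_\sigma(o_{n,\sigma}+H\,\cdot)|)$. This proves the upper bound, and the lower bound follows by downward induction on rank.
\end{proof}

\begin{lemma}\label{l:decay}
Fix a good background and an order on $B_0$, and choose the bits uniformly at random. Then $\E e(Z(k))$ is uniformly negligible over all $k\in\cF$ at distance more than $v^\delta$ from $M^{-1}\Lambda$.
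\end{lemma}

\begin{proof}
Suppose that $|\E e(Z(k))|\ge v^{-C}$, where $C$ is fixed and $v$ is large. We prove by downward induction on $j$ that
\begin{equation}\label{e:ind}
k=k^*+k',\quad k^*\in M_j^{-1}\Lambda,\quad|k'_\tau|\le v^{\delta_j}\ \text{for all $\tau$ of length greater than $j$}.
\end{equation}
This is trivial for $j=t$, and the case $j=b-1$ proves the lemma.

Assume \eqref{e:ind}. Let $k''$ be the part of $k'$ on types longer than $j$, and put $\kappa_\tau=\widetilde{k'_\tau}$ for $\tau$ of length $j$. By Lemma~\ref{l:normal},
\[
Z(k)=Y(k^*)+Y(k'')+S_\kappa+E,\qquad E\in\cP_{j-1}.
\]
Take a class of length $j$ with $a\le v^{1/2-2\delta_j}$, and fix the bits of all other classes. We match this expression with Lemma~\ref{l:bits}, ignoring constant terms.
\begin{itemize}
\item The function $M_jY(k^*)$ is an integer polynomial of degree at most $t$.
\item By \eqref{e:good}, $Y(k'')$ varies by $O(v^{-\delta_j/2})$. So the sum of its absolute coefficients is $o(1)$.
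\item The function $E$ has degree less than $j$ in the bits.
\item A monomial of $S_\kappa$ that uses all $j$ second indices receives a full difference from each sequence that contributes to it. For a sequence with two components in different cores, this difference is zero by (S). So these monomials give $\sum_n\beta_n(\kappa)\prod_i\epsilon_{n,i}$, together with contributions from stray sequences.
\end{itemize}

At the first scale there are no stray sequences. By Lemma~\ref{l:bits}, after discarding $O(\log^4v)$ indices $n$, we have $\|M_j^t\beta_n(\kappa)\|<1/\log v$ for every class of length $j$ at this scale. For each remaining $n$, round these numbers to integers. By the choice of $M_{j-1}$, this gives kernels $\kappa^{(n)}$ with coefficients in $M_{j-1}^{-1}\Z$ such that
\begin{equation}\label{e:boot}
|\kappa-\kappa^{(n)}|_{n,h,a}\le C'/\log v
\end{equation}
at the scale $(1,1)$, where $C'$ is a sufficiently large constant.

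We show that \eqref{e:boot} passes to the next scale $(h,a)$, provided that $a\le v^{1/2-2\delta_j}$, after discarding $O(\log^4v)$ more indices. At the new scale, the left side is at any rate $O(1/\log v)$. Choose one remaining index $n_0$. Passing to the dilation by $v$ costs a factor $\log^{O(1)}v$ when $h=H$, so in that case
\begin{equation}\label{e:global}
|(\kappa-\kappa^{(n_0)})_\tau(v\,\cdot)|\le a^{-r(\tau)}\log^{O(1)}v.
\end{equation}
Stray sequences occur only when $a>1$, and then $h=H$. By \eqref{e:global} and Lemma~\ref{l:stray}, their contribution is a polynomial with coefficients in $M_{j-1}^{-1}\Z$, plus one whose absolute coefficients sum to $o(1)$. So Lemma~\ref{l:bits} applies with modulus $M_{j-1}$. For all but $O(\log^4v)$ indices and all classes of length $j$ at the new scale,
\[
\|M_{j-1}^t\beta_n(\kappa-\kappa^{(n)})\|=\|M_{j-1}^t\beta_n(\kappa)\|<1/\log v.
\]
By Lemma~\ref{l:beta}, $\beta_n(\kappa-\kappa^{(n)})=o(1)$, so the nearest integer on the left is $0$. Hence $|\beta_n(\kappa-\kappa^{(n)})|<1/\log v$, and Lemma~\ref{l:beta} gives \eqref{e:boot} with the same $C'$.

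Only $O(\log^5v)$ indices are discarded in total. So \eqref{e:global} holds for some $n_0$ with $a\ge v^{1/2-2\delta_j}/q$. By Lemma~\ref{l:normal}, $S_{\kappa^{(n_0)}}$ is a constant plus $Y(k^\dagger)$, where $k^\dagger$ vanishes on types longer than $j$ and $\widetilde{k^\dagger_\tau}=\kappa^{(n_0)}_\tau$ on types of length $j$. The values of $S_{\kappa^{(n_0)}}$ lie in $M_{j-1}^{-1}\Z$, so $k^\dagger\in M_{j-1}^{-1}\Lambda$. For $\tau$ of length $j$, \eqref{e:tilde} and \eqref{e:global} give
\[
|k'_\tau-k^\dagger_\tau|\le(\sqrt v/a)^{r(\tau)}\log^{O(1)}v\le v^{20\delta_j}=v^{\delta_{j-1}}.
\]
Moving $k^\dagger$ from $k'$ to $k^*$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:yes}]
Choose the background, the bits and the order on $B_0$ independently and uniformly. For $z\in M\Lambda^*$, let $p(z)$ be the probability that the background is good and $Z=z$. We must show that $p(0)>0$.

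For any bits and any order on $B_0$, Lemmas~\ref{l:ball} and~\ref{l:good} show that with probability $\Omega(\rho^D)$ the background is good and $|Z|\le\rho$. By Lemma~\ref{l:fix}, one of the boundedly many orders on $B_0$ then puts $Z$ in $M\Lambda^*$, and this change moves $Z$ by less than $\rho$. Therefore
\begin{equation}\label{e:mass}
\sum_{|z|\le2\rho}p(z)=\Omega(\rho^D).
\end{equation}

The transform $\widehat p(k)=\sum_zp(z)e(z(k))$ is periodic under $M^{-1}\Lambda$. It is the average of
\[
\E\big[\mathbf 1_{\textup{good}}\,e(Z(k+k_0))\big]
\]
over $k_0\in M^{-1}\Lambda/\Lambda$. By Lemma~\ref{l:decay}, it is negligible at distance more than $v^\delta$ from $M^{-1}\Lambda$. Let $\nu\le v^{O(1)}$ be the covolume of $M^{-1}\Lambda$. For $|z|\le2\rho$, Fourier inversion gives
\[
|p(z)-p(0)|\le\frac1\nu\int_{|k|\le v^\delta}|e(-z(k))-1|\,dk+\text{a negligible term}
=O(\rho v^{\delta(D+1)}/\nu)=o(1/\nu).
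\]
The lattice $M\Lambda^*$ has covolume $1/\nu$ and covering radius $O(\rho)$. So the sum in \eqref{e:mass} has $O(\nu\rho^D)$ terms, and one of them is $\Omega(1/\nu)$. It follows that $p(0)>0$.

Thus some labelling has $Z=0$. By Lemma~\ref{l:normal}, it satisfies $A_\tau=|\tau|/t!$ for every type of length $t$. By Lemma~\ref{l:crit}, its representation of $G$ is a PSCA of strength $t=2b+1$. This holds for all large $d$ supplied by Lemma~\ref{l:lex}, and gives strength $9$ in the affine case and $7$ in the projective case.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLL} G. Beniamini, N. Lavee and N. Linial, How balanced can permutations be?, arXiv:2306.16954.
\bibitem{Bou} J. Bourgain, Estimation of certain exponential sums arising in complexity theory, \emph{C. R. Math. Acad. Sci. Paris} 340 (2005), 627--631.
\bibitem{Cam} P. J. Cameron, \emph{Permutation Groups}, Cambridge University Press, 1999.
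\bibitem{CS} P. J. Cameron and P. Spiga, Min-wise independent families with respect to any linear order, \emph{Comm. Algebra} 35 (2007), 3026--3033.
\bibitem{DP} C. D\"obler and G. Peccati, Quantitative de Jong theorems in any dimension, \emph{Electron. J. Probab.} 22 (2017), arXiv:1603.00804.
\bibitem{Gen} A. R. Gentle, A polynomial construction of perfect sequence covering arrays, arXiv:2209.15234.
\bibitem{GW} A. R. Gentle and I. M. Wanless, On perfect sequence covering arrays, arXiv:2202.01960.
\bibitem{HS} N. Harvey and A. Sahami, Explicit and near-optimal construction of $t$-rankwise independent permutations, \emph{APPROX/RANDOM 2024}, LIPIcs 317, 67:1--67:12.
\bibitem{JS} S. Janson and J. Spencer, Probabilistic construction of proportional graphs, \emph{Random Structures Algorithms} 3 (1992), 127--137.
\bibitem{KLP} G. Kuperberg, S. Lovett and R. Peled, Probabilistic existence of regular combinatorial structures, \emph{Geom. Funct. Anal.} 27 (2017), 919--972.
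\bibitem{NJL} J. Na, J. Jedwab and S. Li, A group-based structure for perfect sequence covering arrays, arXiv:2202.01948.
\bibitem{SS} A. Sah and M. Sawhney, Local limit theorems for subgraph counts, arXiv:2006.11369.
\bibitem{SSZ} A. Sah, M. Sawhney and D. G. Zhu, Local limit theorem for joint subgraph counts, arXiv:2412.09535.
\bibitem{Yus} R. Yuster, Perfect sequence covering arrays, \emph{Des. Codes Cryptogr.} 88 (2020), 585--593.
\end{thebibliography}

\end{document}
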